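# A short proof of the scaling limit of the intrinsic and resistance metrics on planar critical percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Đanković, Markering, Miller and Yuan proved that the clusters of critical site percolation on the triangular lattice, with their graph distance or effective resistance and their counting measure, converge to the CLE₆ gaskets. Most of their proof is spent on tightness. We prove the same theorem by a route in which tightness takes about two pages. A deterministic subadditivity inequality gives tightness and non-degeneracy along a sequence of record scales. The scale covariance of the limit then shows that consecutive records have bounded ratios. No tail estimate for distances is needed.

## 1. Introduction

### 1.1. Overview

Colour the sites of the triangular lattice $\mathbf T$ open or closed, independently and with equal probabilities. The interfaces between the colours converge to the conformal loop ensemble CLE₆ [Sm, CN]. Each cluster also carries two metrics:

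1. the graph distance, also called the intrinsic or chemical distance;
2. the effective resistance, which governs the random walk on the cluster.

Đanković, Markering, Miller and Yuan [DMMY] showed that both have scaling limits. They first prove tightness at all scales, and then identify the subsequential limits using uniqueness theorems of Miller and Yuan.

We let the second step do most of the work of the first. Consider a high moment $M(r)$ of the sum of the diameters of the large clusters in a box of scale $r$. At a scale where $M(r)/r^a$ sets a record, tightness follows from a union bound. The limit along such scales is the CLE₆ metric, whose scaling exponent exceeds $a$ if $a$ was chosen small. Hence each record is soon followed by another, and this gives tightness at all scales.

### 1.2. Related work

The closest work is [DMMY]. Its tightness proof (Sections 5–7 and the appendix there) uses a second moment estimate for pivotal boxes, two resampling constructions, a bootstrap to superpolynomial tails, and Whitney coverings of paths. Section 5 below replaces all of these. We keep from [DMMY] the path metric as a reference metric, the definition of internal metrics through polygonal neighbourhoods, and the identification of the measure by box counting.

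The limiting metrics were constructed and characterized in [AMY, MY1, MY2], and the limiting measure in [GPS, MS, MY3]. Earlier estimates for the random walk and the chemical distance include [Ke, AB, DHS].

Choosing an extremal scale, passing to a limit and invoking a rigidity theorem is a classical device in regularity theory; see [Si]. Lemma 5.4 is a soft form of Rosenthal's inequality [Ro]. Ratios of normalizing constants are computed from scale covariance in [GM] and [DMMY, §10], in both cases after tightness is known. The variational convergence of resistance forms used in §6.5 is studied in [Ka].

### 1.3. Main results

We use coordinates along two lattice directions, so that $Q_0=(0,1)^2$ is a rhombus. Let $\Lambda_n=n^{-1}\mathbf T\cap[0,1)^2$. Let $\mathcal X_n^{(1)},\mathcal X_n^{(2)},\dots$ be its open and closed clusters in decreasing order of Euclidean diameter, and let $\pi_n$ be their inclusion in the plane.

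Write $D_n^{\rm geo}$ and $D_n^{\rm res}$ for the graph distance and the effective resistance on a cluster. The *path metric* $\rho_n(x,y)$ is the least Euclidean diameter of a path from $x$ to $y$ in the cluster. The measure $\mu_n^{(m)}$ gives mass $1/(n^2A_1(1,n))$ to each site of $\mathcal X_n^{(m)}$, where $A_1$ is the one-arm probability.

Let $\Gamma$ be a nested CLE₆ in $Q_0$. Call a point of $Q_0$ *regular* if it lies on no loop. For regular $x,y$, let $\rho(x,y)$ be the infimal diameter of a path in $Q_0$ from $x$ to $y$ that crosses no loop. Two curves *cross* if all sufficiently small uniform perturbations of them intersect.

The *gaskets* $\mathcal X^{(1)},\mathcal X^{(2)},\dots$ are the completions of the non-trivial classes $\{\rho<\infty\}$, in decreasing order of diameter. Each has a projection $\pi$ to the plane. It also carries the geodesic metric $d^{\rm geo}$ of [MY1], the resistance metric $d^{\rm res}$ of [MY2] and the measure $\mu^{(m)}$ of [MS], each defined up to a deterministic factor.

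**Theorem 1.1** ([DMMY, Theorem 1.1])**.** *For $\bullet\in\{\mathrm{geo},\mathrm{res}\}$, let $\mathfrak q_n^\bullet$ be the expected $D_n^\bullet$-diameter of $\mathcal X_n^{(1)}$. For a suitable choice of the three factors and every $m$,*
$$
\begin{aligned}
(\mathcal X_n^{(m)},\rho_n,\mu_n^{(m)},\pi_n)&\to(\mathcal X^{(m)},\rho,\mu^{(m)},\pi),\\
(\mathcal X_n^{(m)},D_n^\bullet/\mathfrak q_n^\bullet,\mu_n^{(m)},\pi_n)&\to(\mathcal X^{(m)},d^\bullet,\mu^{(m)},\pi)
\end{aligned}
$$
*in law in the Gromov–Hausdorff–Prokhorov-function topology.*

Convergence in this topology means that, after isometric embedding in a common space, the sets converge in Hausdorff distance, the measures weakly, and the maps uniformly. The convergence of the random walk, [DMMY, Theorem 1.5], is an application of [Cr, Theorem 7.1] to Theorem 1.1.

### 1.4. Discussion

*Inputs.* We use standard percolation estimates and the continuum results listed in Section 2, on which [DMMY] also rests. We use no result proved in [DMMY].

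*What is lost.* The tightness proof in [DMMY] needs only arm estimates. It also gives tail bounds, which are applied there to the incipient infinite cluster. Our proof uses the continuum limit and is not quantitative, and we do not reprove those applications.

*Conventions.* As in [DMMY], the numbering of the gaskets presupposes that their diameters are distinct. The matching of clusters with gaskets in Section 4 does not depend on this. A second convention, concerning the regions in the CLE metric axioms, is made explicit in §2.4.

### Outline

Section 2 collects the quoted results, and Section 3 states two intermediate propositions. Sections 4–7 treat the path metric, tightness, the identification of the limit, and the measures.

## 2. Preliminaries

### 2.1. Notation

A *box* is a product of open intervals with rational endpoints. Its sites are those of the corresponding half-open box. A *polygon* is a finite union of boxes. Gaskets of a box $Q$ are defined as for $Q_0$. For such a gasket $X$ we write $X|_U=\pi^{-1}(U)$ for the part *over* $U$, and we put $X^\circ=X|_Q$ and $\partial X=X\setminus X^\circ$.

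We view a set of sites $G$ as a graph by joining neighbours of equal colour. We write $D_G$ for either its graph distance or its effective resistance. In both cases $D_G$ satisfies the triangle inequality, decreases when $G$ grows, and is additive at cut vertices. It also satisfies the *parallel law*: if $z_1,\dots,z_k$ separate $x$ from $y$, then
$$D_G(x,y)\ge k^{-1}\min_i D_{G'}(x,z_i),$$
where $G'$ is any subgraph containing the component of $x$ and its edges to the $z_i$.

### 2.2. Arm exponents

There are $C,\alpha>0$ such that an annulus with radii $r<R$ is crossed by the following disjoint arms with probability at most $C(r/R)^\theta$ [No, SW].

| Arms | $\theta$ |
|---|---|
| one | $\alpha$ |
| four, of alternating colours | $1+\alpha$ |
| five, not all of one colour | $2$ |
| six, not all of one colour | $2+\alpha$ |
| two, in a lattice half-plane | $1$ |
| three, in a lattice half-plane | $2$ |

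The number of disjoint crossings of an annulus of fixed shape has exponential tails, and $A_1(1,\varepsilon n)\le C_\varepsilon A_1(1,n)$. We also use the RSW theorem and Harris's inequality.

### 2.3. Percolation convergence results

Let $\omega_n$ be percolation on $n^{-1}\mathbf T$, encoded by the set of quads that have an open crossing [SS]. Let $\Gamma_{Q,n}$ be its interface loops in the box $Q$, with closed boundary conditions. The same results hold with open boundary conditions.

**Theorem 2.1** ([CN], [GPS, §2.3], [HS, Theorem 6.10], [SS])**.**

(a) *The pair $(\omega_n,(\Gamma_{Q,n})_Q)$ converges in law to $(\omega,(\Gamma_Q)_Q)$, where $\Gamma_Q$ is a nested CLE₆ in $Q$. Loops converge uniformly under a matching. Almost surely, if a given quad is crossed in $\omega$, then so is a slightly longer and narrower one.*

(b) *$\Gamma_Q$ and $\omega|_Q$ determine each other. For open $U$, the ensembles $\Gamma_Q$ with $Q\Subset U$ determine $\omega|_U$. For a polygon $W$, the restrictions $\omega|_W$ and $\omega|_{\mathbf C\setminus\overline W}$ determine $\omega$.*

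The gaskets have dimension $91/48$ [MSW] and the loops have dimension $7/4$ [Be].

**Theorem 2.2.**

(a) ([GPS, Theorem 5.1 and §§4.6, 5.1]) *For squares $b\Subset b'$, give mass $1/(n^2A_1(1,n))$ to each site of $b$ joined to $\partial b'$ by an open path. These measures converge, jointly with $\omega_n$, to a non-trivial measure $\mu^{b,b'}$ determined by $\omega$. There are constants $c_k$ with the following property. For each dyadic square $B\subset b$, we have $\mu^{b,b'}(\partial B)=0$, and $\mu^{b,b'}(B)$ is the limit in probability of $c_k$ times the number of dyadic squares of side $2^{-k}$ in $B$ whose double is joined to $\partial b'$.*

(b) ([MY3, Theorem 1.2 and Proposition 1.4]) *The measure of a gasket $X$ of $Q$ is carried by the regular points. Up to a constant, its value on a dyadic square $B\Subset Q$ is the a.s. limit of $2^{-91k/48}$ times the number of dyadic squares of side $2^{-k}$ in $B$ whose double meets $\pi(X)$.*

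### 2.4. CLE metrics

Write $d_Q^*$ for the geodesic or resistance CLE₆ metric on the gaskets of $Q$.

**Theorem 2.3** ([MY1, Theorems 1.5 and 1.8], [MY2, Theorem 1.7])**.** *The metric $d^*_Q$ is determined by $\Gamma_Q$ and induces the topology of $\rho$. It is geodesic, or respectively the metric of a local regular resistance form $\mathcal E^*$. For $U\Subset Q$, the lengths of paths over $U$, or respectively the energies of functions supported over $U$, are determined by the strands of $\Gamma_Q$ in $U$, in a way that does not depend on $Q$. There is $\beta>0$ such that dilation by $\lambda$ multiplies distances by $\lambda^\beta$.*

Closed gaskets touching $\partial Q$ are included, since they are bounded by loops of the ensemble with open boundary conditions.

We quote the uniqueness theorems in the form recalled in [DMMY, §2.5]. Let $\mathcal L$ be the outermost loop of $\Gamma$ around the centre of $Q_0$. Let $\Gamma_{\mathcal L}$ be the next generation of loops inside it, and let $\mathcal X$ be the gasket between them.

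Remove from the inside of $\mathcal L$ finitely many loops of $\Gamma_{\mathcal L}$, together with their insides. A *region* $V$ is a union of components of the remainder whose closure, in the sense of prime ends, is simply connected. The components of a region are understood to hang together at touching points of the loops. Thus $\overline V$ contains no boundary arc of a component outside $V$. This is how regions are used in [DMMY, §8.1].

Let $K_V$ be the closure of $\mathcal X|_V$ in $\mathcal X$. It is compact in its own path metric [AMY, Lemma 1.10], so it is a locally connected continuum.

For simply connected open $U\subset Q_0$, let $\Gamma_{U^*}$ be the loops of $\Gamma_{\mathcal L}$ contained in $U$. Let $\Sigma_U$ consist of $\mathcal L$ and the other loops of $\Gamma_{\mathcal L}$. Let $U^*$ be the part of $U$ inside $\mathcal L$ and outside these other loops, together with the way its components are linked. Given $\Sigma_U$, the family $\Gamma_{U^*}$ consists of independent CLE₆'s in the components of $U^*$.

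A *CLE metric* is a family of pseudo-metrics $\mathfrak d_V$ on the sets $K_V$, coupled with $\Gamma$, with the following properties.

- *Continuity and monotonicity.* Each $\mathfrak d_V$ is continuous, and $\mathfrak d_{V'}\le\mathfrak d_V$ if $V\subset V'$.
- *Compatibility.* Let $V\subset V'$ and $x,y\in K_V$. If each point over $V'\setminus V$ is separated from $x,y$ in $K_{V'}$ by a point of $K_V$, then $\mathfrak d_V(x,y)=\mathfrak d_{V'}(x,y)$.
- *Series law.* If $z$ separates $x$ from $y$ in $K_V$, then $\mathfrak d_V(x,y)=\mathfrak d_V(x,z)+\mathfrak d_V(z,y)$.
- *Generalized parallel law.* If $z_1,\dots,z_k$ separate $x$ from $y$ in $K_V$, and $K_{V'}$ contains the component of $x$, then $\mathfrak d_V(x,y)\ge k^{-1}\min_i\mathfrak d_{V'}(x,z_i)$.
- *Markovian property.* Given $\Sigma_U$ and the $\mathfrak d_V$ with $\overline V\cap\overline U=\emptyset$, the law of $(K_V,\mathfrak d_V)_{\overline V\subset U}$ is a function of $U^*$.
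- *Translation invariance.* If $U,U+z\subset Q_0$, these two functions can be chosen to be translates of each other.

A CLE metric is *geodesic* if $\mathfrak d_V(x,y)$ is the infimal length of a path in $K_V$ from $x$ to $y$, measured in the metric on $\mathcal X$.

It is a *resistance* metric if two conditions hold. First, on each finite $A\subset K_V$, the metric $\mathfrak d_V$ is the effective resistance for some conductances $w_V^A$. Second, suppose $K_V=K_{V_1}\cup K_{V_2}$ and $K_{V_1}\cap K_{V_2}=\{x,y\}$. Then some dense sequence in $K_V$ containing $x,y$ satisfies, for all long initial segments $A$,
$$w_V^A=w_{V_1}^{A\cap K_{V_1}}+w_{V_2}^{A\cap K_{V_2}},\qquad w_V^A(x,y)=0.\tag{2.1}$$

**Theorem 2.4** ([AMY, Proposition 6.14], [MY1], [MY2])**.** *A CLE metric either a.s. vanishes identically or a.s. consists of true metrics. In the second case, if it is a geodesic or a resistance metric, then it equals $c\,d^*_{Q_0}$ on $\mathcal X$ for a deterministic $c>0$.*

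## 3. Outline of the proof

We treat the two metrics together. Fix
$$0<a<\min(\alpha,\beta)\quad\text{and an integer}\quad p>2/a.$$

The *size* of a set of sites is its $\ell^\infty$-diameter in lattice units. From now on $r$ denotes a power of $2$. An *$r$-block* is a translate of $\{0,\dots,4r-1\}^2$. For a parallelogram of sites $P$ and an $r$-block $B$, put
$$S_r(P)=\sum_{\substack{C\text{ cluster of }P\\ \text{of size}\ \ge r}}\ \max_{u,v\in C}D_P(u,v),\qquad M(r)=\mathbf E[S_r(B)^p]^{1/p}.$$

Numbers $q_n$, defined for infinitely many $n$, are *admissible* if
$$M(r)\le (r/n)^a\,q_n\qquad\text{for all } r\le n.\tag{3.1}$$
A power of two $n$ is a *record* if $q_n=M(n)$ satisfies (3.1).

**Proposition 3.1.** *For every box $Q$ and every $m$, the $m$-th cluster of $Q$, with $\rho_n$ and $\pi_n$, converges to the $m$-th gasket of $Q$, with $\rho$ and $\pi$, jointly with $\omega_n$.*

**Proposition 3.2.** *Let $(q_n)$ be admissible. Every subsequence has a further subsequence along which, jointly with the convergence above, $D_Q/q_n\to c\,d_Q^*$ uniformly on each cluster of each box $Q$. Here $c\in[0,\infty)$ is deterministic and does not depend on $Q$.*

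These are proved in Sections 4 and 6. The only estimate for distances that enters is the union bound in Lemma 5.3. In §5.2 we use Proposition 3.2 to find a sequence $(q_n)$, admissible for all $n$, for which $c$ is never $0$.

We work in the following coupling. Given countably many tight sequences of random variables, we pass to a subsequence and use Skorokhod's theorem to make them converge almost surely. The list always contains the objects of Theorems 2.1 and 2.2(a). It also contains the numbers of disjoint crossings and the indicators of all arm events of rational annuli. We add to it as needed.

## 4. Convergence of the path metric

Fix a box $Q$. A point *has* given arms of length $\varepsilon$ if, for every $\delta>0$ and all large $n$, they cross the annulus around it with radii $\delta$ and $\varepsilon$.

**Lemma 4.1.** *Almost surely, the following hold for every $\varepsilon>0$ and arms of length $\varepsilon$ in $Q$.*

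(a) *Finitely many points of $\partial Q$ have two arms, none has three, and no rational point of $\partial Q$ has one.*

(b) *Finitely many points of each compact subset of $Q$ have five arms not all of one colour, and none has six.*

(c) *The points of $Q$ with four alternating arms form a set of dimension at most $1-\alpha$.*

*Proof.* Cover $\partial Q$, or the compact set, by boxes of side $\delta$. By §2.2, the expected number of boxes with the given arms is $O(\delta^{\theta-1})$, or respectively $O(\delta^{\theta-2})$. Apply Fatou's lemma. For rational points use the one-arm bound. ∎

### 4.1. Tightness

Sites of large clusters that lie in one small box, but are far apart for $\rho_n$, start disjoint crossings of an annulus. The number of these crossings is bounded in $n$. So the clusters are uniformly totally bounded.

Fix a realization and a subsequence along which every cluster $X_n$ converges, with $\rho_n$ and $\pi_n$, to a compact space $(X,\tilde\rho,\pi)$. Let $\mathbb X$ be the disjoint union of the non-trivial limits.

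Hausdorff limits of connected sets are connected. Hence any $x,y\in X$ lie in a continuum of diameter $\tilde\rho(x,y)$. So balls are connected, and connected open sets are arcwise connected. Conversely, a fine chain of points of $X$ is approximated by a lattice path in $X_n$. Thus paths in $X$ are uniform limits of lattice paths, and a connected set has the same diameter as its projection.

In particular, disjoint paths in $\mathbb X$ give disjoint arms. If two of them have the same colour and are not connected over the closed annulus, then arms of the other colour separate them. By Lemma 4.1, the fibres of $\pi$ are therefore finite. For the same reason, no non-trivial continuum in $X$ consists of points that share their projection with another point of $X$.

### 4.2. Uniqueness

**Lemma 4.2.** *A regular point has at most one preimage in $\mathbb X$, and these preimages are dense in $\mathbb X$.*

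*Proof.* A point $z\in Q$ is regular if and only if, for each small $\varepsilon$, there is $\delta$ such that for large $n$ no interface crosses the annulus around $z$ with radii $\delta$ and $\varepsilon$. All arms of such an annulus are connected within it. This gives the first claim. It also shows that regularity depends neither on the box nor on the boundary colour.

Let $x_n\to x\in X$, and let $b$ be a small box containing $\pi(x)$. Let $Y_n$ be the cluster of $x_n$ in the box $Q\cap b$, and give this box the opposite boundary colour. Along a subsequence, the outer boundary of $Y_n$ converges to a CLE₆ loop $\ell$.

Since $91/48>7/4$, some regular point $z$ lies inside $\ell$ and inside no loop nested in $\ell$. If $z$ stayed away from $Y_n$, the boundary of the hole of $Y_n$ containing $z$ would converge to such a loop. So $z$ has a preimage within distance $\operatorname{diam} b$ of $x$. ∎

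**Lemma 4.3.** *Let $O\subset X$ be open and connected. Suppose that either*

(a) *$F=\partial Q$, or*

(b) *$\pi(O)\Subset Q$ and $F=\pi(X')$, where $X'\ne X$ is a limit of the same colour.*

*Then any $x,y\in O\setminus\pi^{-1}(F)$ are joined by an arc in $O\setminus\pi^{-1}(F)$.*

*Proof.* Suppose an arc in $O$ from $x$ to $y$ meets $\pi^{-1}(F)$ at $z$. Its two halves give two arms at $\pi(z)$. In case (b), $X'$ gives a third arm, and two arms of the other colour separate it from the first two. The lengths of these arms are bounded below, independently of the arc. By Lemma 4.1, all such points $z$ lie in one finite set $Z\subset O\cap\pi^{-1}(F)$.

No $z\in Z$ disconnects a connected open neighbourhood of itself. Otherwise two components would give arms that are not connected over small annuli around $\pi(z)$. Together with the separating arms, this makes three arms in case (a). Counting also $X'$, it makes six in case (b). So $O\setminus Z$ is open and connected, and any arc in it from $x$ to $y$ will do. ∎

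*Proof of Proposition 3.1.* Let $x\ne y$ be regular. Suppose they have preimages in the same $X$. Lemma 4.3(a) joins these by an arc over $Q$ with diameter arbitrarily close to $\tilde\rho(x,y)$. Its projection is a uniform limit of lattice paths disjoint from the interfaces, so it crosses no loop. Hence $\rho(x,y)\le\tilde\rho(x,y)$.

Conversely, let $\gamma\subset Q$ be a path from $x$ to $y$ that crosses no loop. Let $N\Subset Q$ be a small convex neighbourhood of its convex hull, approximated by simply connected unions of hexagons $N_n$. By regularity, for large $n$ there are monochromatic circuits around $x$ and around $y$, in fixed small annuli.

Suppose these circuits are not connected in $N_n$ for infinitely many $n$. Then a single interface strand $\ell_n$, which is a loop or a crosscut of $N_n$, separates them. This strand stays away from $x$ and $y$, and its ends stay away from $\gamma$. So every path near $\gamma$ has odd intersection number with every path near $\ell_n$. A subsequential limit of $\ell_n$ is then a piece of a loop that $\gamma$ crosses, a contradiction.

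Shrinking the annuli and $N$, we find that $x,y$ have preimages in the same $X$, with $\tilde\rho(x,y)\le\operatorname{diam}\gamma$. By Lemma 4.2, the limits are therefore exactly the gaskets. The identification is dictated by the regular points, so it does not depend on the subsequence. Diameters converge, so it respects the numbering. ∎

From now on $\mathbb X$ denotes the union of the gaskets. For boxes $b\subset Q$, the two lattice path metrics agree at short distances inside $b$. Hence, for open $U\subset Q$, the space $\mathbb X|_U$ does not depend on the ambient box and is determined by $\omega|_U$.

## 5. Tightness

### 5.1. Subadditivity and Hölder continuity

Let $P$ be a parallelogram whose sides have between $4r$ and $N$ sites. In each coordinate, place intervals of $4r$ sites at offsets $0,r,2r,\dots$, with the last one flush with the end. Their products form a family $\mathcal B_r(P)$ of at most $(N/r)^2$ blocks contained in $P$. Every subset of $P$ of size at most $3r$ lies in one of them.

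**Lemma 5.1.** *We have $S_r(P)\le\sum_{B\in\mathcal B_r(P)}S_r(B)$.*

*Proof.* Let $C$ be a cluster of $P$ of size at least $r$. By adding one site at a time, extend any edge of $C$ to a connected subset of $C$ of size exactly $r$. This subset lies in some block $B$, hence in a cluster of $B$ of size at least $r$.

So these block clusters cover the edges of $C$. Any two sites of $C$ are joined by a chain of distinct block clusters in which consecutive ones intersect. By monotonicity and the triangle inequality, the diameter of $C$ is at most the sum of their diameters. Different clusters $C$ use different block clusters. ∎

**Lemma 5.2.** *There are infinitely many records.*

*Proof.* The expected number of sites of an $r$-block that lie in clusters of size at least $r$ is at most $Cr^{2-\alpha}$. With probability at least $1/2$, there are at most $2Cr^{2-\alpha}$ of them.

Some cluster always joins two opposite sides of the block. On the event above, the linear function equal to $0$ and $1$ on these sides has energy $O(r^{-\alpha})$ on that cluster. So its resistance diameter, and therefore also its graph diameter, is at least a constant times $r^\alpha$. Since $a<\alpha$, we get $M(r)/r^a\to\infty$. ∎

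Fix $0<\eta<a-2/p$.

**Lemma 5.3.** *Let $(q_n)$ be admissible and let $Q$ be a box. There are a constant $C_Q$ and random variables $H_n$, bounded in $L^p$, with the following property. Let $u,v$ lie in one cluster of $Q$, let $t=\rho_n(u,v)$, and let $G$ be the $\rho_n$-ball of radius $C_Qt$ around $u$. Then*
$$D_G(u,v)\le q_nH_n\,t^\eta.$$

*Proof.* Let $r_0\asymp n$ be the largest $r\le n$ such that $Q$ contains an $r$-block. Bound the $p$-th power of a maximum by the sum of the $p$-th powers. By (3.1), for $r\le r_0$,
$$\Big\|\max_{B\in\mathcal B_r(Q)}S_r(B)\Big\|_p\le C(n/r)^{2/p}M(r)\le Cq_n(r/n)^{a-2/p}.$$
Hence the variables
$$H_n=C'\sum_{r\le r_0}(n/r)^\eta\max_{B\in\mathcal B_r(Q)}S_r(B)/q_n$$
are bounded in $L^p$, where $C'$ is a large constant.

Take a path from $u$ to $v$ of Euclidean diameter $t>0$. If its size is in $[r,2r)$ with $r\le r_0$, it lies in some $B\in\mathcal B_r(Q)$. Then $D_B(u,v)\le S_r(B)$, and $\operatorname{diam}B\asymp r/n\asymp t$. If its size is at least $2r_0$, then $t\asymp1$ and $D_Q(u,v)\le S_{r_0}(Q)$, and we apply Lemma 5.1. ∎

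### 5.2. Record scales

This subsection uses Proposition 3.2, whose proof in Section 6 does not depend on it.

**Lemma 5.4.** *Along records $n$, with $q_n=M(n)$, the constant $c$ in Proposition 3.2 is positive.*

*Proof.* Suppose $c=0$. Fix a power of two $\lambda$ and put $r=n/\lambda$. At mesh $1/n$, the box $Q=(0,4)^2$ is an $n$-block, and the blocks $B\in\mathcal B_r(Q)$ are fixed boxes. The variables $Y_B=S_r(B)/q_n$ therefore tend to $0$ in probability. By (3.1), $\|Y_B\|_p\le\lambda^{-a}$. So their moments of order less than $p$ tend to $0$.

Split $\mathcal B_r(Q)$ into $16$ classes, each consisting of at most $\lambda^2$ disjoint blocks. Expand the $p$-th power of the sum of $Y_B$ over one class. By independence, the expectation of every mixed term tends to $0$. The other terms contribute at most $\lambda^{2-ap}$. Since $S_n(Q)\le S_r(Q)$, Lemma 5.1 gives
$$1=\|S_n(Q)\|_p/q_n\le16\,\lambda^{2/p-a}+o(1).$$
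This is false for large $\lambda$. ∎

**Lemma 5.5.** *The ratios of consecutive records are bounded by a constant $L$.*

*Proof.* Otherwise there is a sequence of records $n$ such that, for each fixed power of two $\lambda$, the interval $(n,\lambda n]$ eventually contains no record. Then $M(\lambda n)\le\lambda^aM(n)$.

Apply Proposition 3.2 with $q_n=M(n)$, so that $c>0$ by Lemma 5.4. The box $(0,4\lambda)^2$ is a $\lambda n$-block. Some cluster crosses it, so its first cluster has size at least $\lambda n$. Let $Z>0$ be the $d^*_{Q_0}$-diameter of $\mathcal X^{(1)}$. Fatou's lemma and scale covariance give
$$\lambda^a\ge\liminf_n\frac{M(\lambda n)}{M(n)}\ge c\,(4\lambda)^\beta\,\mathbf E Z\qquad\text{for every }\lambda.$$
This contradicts $a<\beta$. ∎

**Proposition 5.6.** *Along the full sequence, $D_{Q_0}/\mathfrak q_n\to d^*_{Q_0}/\mathbf EZ$ uniformly on each cluster, jointly with the convergence in Proposition 3.1.*

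*Proof.* Let $\bar n\in[n,Ln]$ be the first record not smaller than $n$, and put $q_n=M(\bar n)$. This sequence is admissible. Take any subsequence as in Proposition 3.2, with constant $c$.

Apply Lemma 5.4 at mesh $1/\bar n$, along a further subsequence. For some $\varepsilon>0$, with probability bounded below, $\Lambda_{\bar n}$ has a cluster that does not touch its boundary, has size at least $\varepsilon\bar n$, and has $D$-diameter at least $\varepsilon q_n$. In lattice units, this is also a cluster of the box $(0,L)^2$ at mesh $1/n$. Hence $c>0$.

By Lemma 5.3, the diameter of $\mathcal X_n^{(1)}$ divided by $q_n$ is bounded in $L^p$. So $\mathfrak q_n/q_n\to c\,\mathbf EZ\in(0,\infty)$. Thus $D_{Q_0}/\mathfrak q_n\to d^*_{Q_0}/\mathbf EZ$, and this limit does not depend on the subsequence. ∎

## 6. Identification of the limit

We now prove Proposition 3.2. Fix an admissible sequence $(q_n)$.

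### 6.1. The limiting metrics

Add to the coupling the variables $H_n$ for all boxes. Add also, for polygons $W$ and boxes $b,b'$, the variables
$$T_n(W,b,b')=\min_{u\in b,\ v\in b'}D_W(u,v)/q_n\in[0,\infty],$$
and call their limits $T(W,b,b')$.

Let $X$ be a gasket of $Q$. By Lemma 5.3, the functions $D_{W\cap Q}/q_n$ are locally equicontinuous over $W$. By Lemma 4.2, at distinct regular points $x,y$ any subsequential limit equals $\lim T(W\cap Q,b,b')$, as $b$ and $b'$ shrink to $x$ and $y$. Hence these functions converge to a continuous $[0,\infty]$-valued pseudo-metric $d_W$ on $X|_W$. When $W\supset\overline Q$, the convergence is uniform and we call the limit $d$. We must show that $d=c\,d^*_Q$.

For compact $K\subset X$, let $K_n^\varepsilon$ be the set of sites of $X_n$ within distance $\varepsilon$ of $K$, in a common embedding for the path metrics. For a continuum $K$ and $x,y\in K$, put
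$$\mathfrak d_K(x,y)=\sup_{W\supset\pi(K)}d_W(x,y)=\lim_{\varepsilon\downarrow0}\lim_n q_n^{-1}D_{K_n^\varepsilon}(x_n,y_n),\tag{6.1}$$
where $x_n\to x$ and $y_n\to y$. Here and in (6.2), inner limits may be read as either $\liminf$ or $\limsup$.

We check the second equality. For fixed $W$ and small $\varepsilon$, we have $K_n^\varepsilon\subset W$. Conversely, $K$ is a component of $\pi^{-1}(\pi(K))\cap X$. Indeed, a larger continuum would contain a non-trivial continuum disjoint from $K$, which §4.1 excludes. So for fixed $\varepsilon$ and small $W$, the cluster of $x_n$ in $W\cap Q$ lies in $K_n^\varepsilon$.

The last expression in (6.1) does not refer to any polygon. Translate $\omega_n$ by lattice vectors tending to $z$, and add the translated variables to the coupling. This shows that the law of $(\omega|_U,(\mathfrak d_K)_{K\subset\mathbb X|_U})$ is translation invariant.

We will verify that $\mathfrak d_V=\mathfrak d_{K_V}$ is a CLE metric. Monotonicity is immediate.

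### 6.2. Compatibility, series and generalized parallel laws

We create exact cut vertices on the lattice by contracting small balls.

**Lemma 6.1.** *If $G/S$ is obtained from a graph $G$ by contracting a set $S$ to one vertex, then*
$$\sqrt{D_G}\le\sqrt{D_{G/S}}+\sqrt{\max_{u,v\in S}D_G(u,v)}.$$

*Proof.* This is clear for the graph distance. For the resistance, a unit current in $G/S$ sends at most one unit through the contracted vertex. Complete it to a unit flow in $G$ by adding a mixture, of total weight at most $1$, of unit currents between points of $S$. The square root of the energy is a norm on flows, so Thomson's principle gives the claim. ∎

Let $A\subset K$ be finite. Let $G_n(K,A)$ be the graph on $K_n^\varepsilon\cup A_n^\delta$ in which the $\delta$-ball around each $z\in A$ is contracted to a vertex, again called $z$. Then
$$\mathfrak d_K(x,y)=\lim_{\delta\downarrow0}\lim_{\varepsilon\downarrow0}\lim_nq_n^{-1}D_{G_n(K,A)}(x,y),\qquad x,y\in A.\tag{6.2}$$
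The inequality $\ge$ is monotonicity. For $\le$, fix $\varepsilon_0$. For small $\delta$ and $\varepsilon$, our graph is a subgraph of $K_n^{\varepsilon_0}$ with the same balls contracted. In $K_n^{\varepsilon_0}$ these balls have $D$-diameter $O(q_n\delta^\eta)$ by Lemma 5.3, so Lemma 6.1 applies.

Separation in $K$ passes to these graphs. Suppose $A'\subset A$, and $K\setminus A'$ is the union of two disjoint relatively open sets. Outside the $\delta/2$-balls around $A'$, these two sets are at positive distance. So for small $\varepsilon$ and large $n$, the vertices $A'$ separate the corresponding parts of $G_n(K,A)$. The series and generalized parallel laws now follow from (6.2) and the same laws for graphs.

**Lemma 6.2.** *Let $K,K'$ be continua containing $x,y$. Suppose each point of $K'\setminus K$ has an open neighbourhood in $K'$ that avoids $x,y$ and whose boundary in $K'$ is a single point of $K$. Then $\mathfrak d_K(x,y)\le\mathfrak d_{K'}(x,y)$.*

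*Proof.* Fix $\varepsilon_0$. Finitely many of the neighbourhoods cover the points of $K'$ at distance at least $\varepsilon_0/2$ from $K$. Let $A$ consist of their boundary points and $x,y$. The corresponding parts of $G_n(K',A)$ hang on cut vertices, so deleting them does not change $D(x,y)$. What remains is a subgraph of $K_n^{\varepsilon_0}$ with the balls contracted. Apply Lemma 6.1, and then let $\varepsilon_0\downarrow0$. ∎

Compatibility follows, because $K_{V'}$ is locally connected and $\mathcal X|_{V'}$ is dense in it.

**Lemma 6.3.** *Each $\mathfrak d_V$ is continuous.*

*Proof.* We first claim that no sufficiently small arc $\gamma$ in $\mathcal X$ meets $K_V$ exactly in its two endpoints. Suppose one does. Join its endpoints by a small arc $\gamma'$ in $K_V$. The map $\pi$ is injective on $\gamma\cup\gamma'$, since a double point would have six arms, or three on $\partial Q_0$. So the image is a Jordan curve, approximated by closed walks in the cluster.

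The finitely many loops defining $V$ are larger than this curve, and their approximations avoid the walks. Hence the inside of the curve lies in a single one of the components from which $V$ is chosen. The closure of that component contains $\pi(\gamma')\subset\overline V$, so the component belongs to $V$. Then $\gamma\subset K_V$, a contradiction.

Now let $x,y\in K_V$ with $t=\rho(x,y)$ small. Let $K'$ be the closed ball of radius $2C_{Q_0}t$ around $x$, and let $O$ be a slightly larger open ball. By the claim and local arcwise connectedness, each component of $O\setminus K_V$ has exactly one boundary point in $O$. Lemmas 6.2 and 5.3 give
$$\mathfrak d_V(x,y)\le\mathfrak d_{K'}(x,y)\le t^\eta\lim_nH_n.\qquad∎$$

### 6.3. Markovian property and translation invariance

For open $U\subset\mathbf C$, put $U'=\mathbf C\setminus\overline U$ and $\omega_U=\omega|_{U\cap Q_0}$. Let $T_U$ be the family of all $T(W\cap Q_0,b,b')$ with $W\Subset U$. For a gasket $X$ of $Q_0$, put $\mathbf d_U(X)=(\mathfrak d_K)_{K\subset X|_U}$. By (6.1), this is a function of $X|_U$ and $T_U$.

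**Lemma 6.4.** *Given $(\omega,T_{U'})$, the law of $\mathbf d_U(\mathcal X)$ is a function $\kappa_U$ of $\mathcal X|_U$. If $U,U+z\subset Q_0$, then $\kappa_{U+z}$ can be taken to be the translate of $\kappa_U$.*

*Proof. Step 1: the law is local.* Let $W\Subset U$ be a polygon. The pair $(\omega_W,T_W)$ is independent of the pair formed by $T_{U'}$ and $\omega$ outside $\overline{W\cap Q_0}$, since this holds on the lattice. By Theorem 2.1(b), $T_W$ is conditionally independent of $(\omega,T_{U'})$ given $\omega_U$.

Let $W$ increase to $U$. For each gasket $X$, the law of $\mathbf d_U(X)$ given $(\omega,T_{U'})$ then has the form $\kappa'_U(\omega_U,X|_U)$. By §6.1, $\kappa'_{U+z}$ can be taken to be the translate of $\kappa'_U$.

*Step 2: percolation off a gasket is fresh.* Pick an open gasket $X$ according to counting measure. The resulting measure is finite on $\{\operatorname{diam}X>\varepsilon\}$.

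For a polygon $W$, the clusters that stay away from $W$, with all their internal metrics, are functions of the sites outside $W$. So in the limit, the collection of pairs $(X,\mathbf d_U(X))$ with $\pi(X)\cap\overline W=\emptyset$ is independent of $\omega|_W$. Thus, given $(X,\mathbf d_U(X))$, the restriction of $\omega$ to the complement of $\pi(X)$ has the same law as that of an independent copy $\omega'$.

*Step 3: reconstruction.* Almost surely, a given quad in $U\cap Q_0$ is crossed if and only if it is crossed by a path in $X$, or by an open path in $\mathbb X$ whose projection avoids $\pi(X)$.

Sufficiency holds because paths are limits of lattice paths. For necessity, a longer and narrower quad is crossed for large $n$. A subsequential limit of these crossings is a continuum in an open gasket $X'$. A path near this continuum crosses the original quad. If $X'\ne X$, Lemmas 4.2 and 4.3(b) let us choose the path to avoid $\pi(X)$.

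Hence $\omega_U=\Phi(X|_U,\omega|_{U\setminus\pi(X)})$ for a rule $\Phi$ that commutes with translations.

*Step 4: conclusion.* By Step 2, and Step 3 applied to $Q_0$, the family $\mathbf d_U(X)$ is conditionally independent of $\omega|_{Q_0}$ given $X$. So $\kappa'_U(\omega_U,X|_U)$ equals its conditional expectation given $X$. By Steps 2 and 3, this is
$$\kappa_U(X|_U)=\mathbf E_{\omega'}\,\kappa'_U\big(\Phi(X|_U,\omega'|_{U\setminus\pi(X)}),\,X|_U\big).$$
The identity holds almost surely for all open gaskets, in particular for $\mathcal X$. ∎

Now let $U\subset Q_0$ be simply connected. Then $\mathcal X|_{U'}$ is determined by $\Sigma_U$. By Lemma 6.4 for $U'$, conditioning on $\mathbf d_{U'}(\mathcal X)$ in addition to $\Sigma_U$ does not change the law of $\Gamma_{U^*}$. Given also $\Gamma_{U^*}$, the law of $\mathbf d_U(\mathcal X)$ is $\kappa_U(\mathcal X|_U)$, which is a function of $(U^*,\Gamma_{U^*})$. This proves the last two axioms.

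### 6.4. Geodesic and resistance metrics

By Theorem 2.4, either $d$ vanishes on $\mathcal X$, in which case we put $c=0$, or all the $\mathfrak d_V$ are true metrics. Assume the latter. By compactness, $d$ then induces the topology of $\mathcal X$.

For the graph distance, let $K=K_V$. Geodesics of $K_n^\varepsilon$ converge along subsequences, as $n\to\infty$ and then $\varepsilon\downarrow0$, to a path in $K$ of $d$-length at most $\mathfrak d_K(x,y)$. Conversely, cut a path in $K$ into pieces so small that lattice geodesics between their endpoints cannot leave $K_n^\varepsilon$. This shows that its length is at least $\mathfrak d_K(x,y)$. So the CLE metric is geodesic.

For the resistance, the conductances on a finite set are determined by the metric and bounded by its reciprocal. So they converge in (6.2), and $\mathfrak d_V$ is an effective resistance on finite sets.

To check (2.1), take a small annulus around $\pi(x)$ that every path from $x$ to $y$ must cross. By Menger's theorem, boundedly many sites meet all its lattice crossings. Their subsequential limit is a finite set separating $x$ from $y$. Let $A$ contain $x$, $y$ and the points of this set in $K_V$.

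Then $G_n(K_V,A)$ is the union of the graphs for $V_1$ and $V_2$, which share only the vertices $x,y$. Moreover, $A\setminus\{x,y\}$ separates $x$ from $y$ in it. So (2.1) holds for the graphs, and hence in the limit.

In all cases we have now shown that $d=c\,d^*_{Q_0}$ on $\mathcal X$.

### 6.5. Passage to all gaskets

In the resistance case we need a local description of $d$. For a gasket $X$ and $f\in C(X)$, put
$$\mathcal E(f)=\sup_\sigma\Big(2\sum_x\sigma(x)f(x)+\tfrac12\sum_{x,y}\sigma(x)\sigma(y)d(x,y)\Big),$$
where $\sigma$ has finite support and sum zero. Then $|f(x)-f(y)|^2\le\mathcal E(f)\,d(x,y)$ whenever $\mathcal E(f)<\infty$. If $d$ is a true metric, $\mathcal E$ is its resistance form [Ki].

The functional $\mathcal E$ is the $\Gamma$-limit, for uniform convergence, of $q_n$ times the lattice energies. The lower bound holds because the same formula is valid on graphs. For the upper bound, extend $f$ harmonically from finer and finer finite $d$-nets. Consequently $\mathcal E$ is a quadratic form with these properties:

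- **(E1)** $\mathcal E(\varphi\circ f)\le\operatorname{Lip}(\varphi)^2\,\mathcal E(f)$. In particular, the functions of finite energy form an algebra.
- **(E2)** $\mathcal E(f+g)=\mathcal E(f)+\mathcal E(g)$ in $[0,\infty]$ if $f$ and $g$ have disjoint supports.
- **(E3)** The energy of a function supported near a point of $X^\circ$ does not depend on the ambient box.

For (E2) and (E3), replace an approximating sequence $f_n$ by $\operatorname{sgn}(f_n)(|f_n|-\varepsilon_n)^+$, with $\varepsilon_n\to0$ slowly. This sequence is supported near the support of the limit. The form $\mathcal E^*$ also has these three properties, by Theorem 2.3.

Call $z\in X^\circ$ *good* if the relevant condition holds:

- When $c=0$: for every box $b\ni\pi(z)$, $d_b$ vanishes near $z$.
- When $c>0$, geodesic case: $d(z,\cdot)$ vanishes only at $z$, and $d=c\,d^*_Q$ near $z$.
- When $c>0$, resistance case: $\mathcal E=\mathcal E^*/c$ on functions supported near $z$.

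Goodness does not depend on the ambient box. In the geodesic case, this is because the first condition says that leaving any small ball around $z$ costs positive length. Geodesics between points near $z$ then stay in that ball.

**Lemma 6.5.** *Almost surely, for every gasket $X$ of every box, all points of $X^\circ$ are good.*

*Proof.* For $\mathcal X$ and $c>0$, this is §6.4. If $c=0$, take a small annulus in $b$ around $\pi(z)$ and a finite cut set for it as in §6.4. By the parallel law, every point near $z$ is at $d_b$-distance zero from one of the cut points. So a small ball around $z$ is covered by finitely many closed classes of the relation $d_b=0$. The ball is connected, so it lies in one class.

Next let $b$ be a small rhombic box with $3b\Subset Q_0$. Let $Y_n$ be the $m$-th cluster of $b$, with limit $Y$. Let $I_n$ be the event that $Y_n$ is open and is joined to $\partial(3b)$ by an open path.

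Let $J_n$ be the event that one open cluster of $Q_0\setminus b$ contains a circuit in $3b\setminus b$ around $b$, contains a circuit around a fixed small disc about the centre of $Q_0$, and touches $\partial Q_0$. By RSW, $\mathbf P(J_n)\ge c_b>0$. Given the sites of $b$, both events are increasing, so
$$\mathbf P(I_n\cap J_n\mid\text{sites of }b)\ge c_b\,\mathbf P(I_n\mid\text{sites of }b).$$

Add the indicators of these events to the coupling, with limiting events $I$ and $J$. Testing against continuous functions, we get the same inequality in the limit, conditionally on $\omega|_b$ and the variables $T(W,\cdot,\cdot)$ with $W\subset b$. These determine the event $F$ that $Y^\circ$ has a point that is not good. On $I\cap J$ we have $Y^\circ\subset\mathcal X$. Hence
$$\mathbf P(F\cap I)\le c_b^{-1}\,\mathbf P(F\cap I\cap J)=0.$$

Every point of an open gasket over $Q_0$ lies in such a $Y^\circ$ with $I$ occurring. Closed gaskets follow by exchanging the colours. Finally, the whole argument applies to each rational translate of $Q_0$. Overlapping translates share good points, so they have the same constant $c$. ∎

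*Proof of Proposition 3.2.* Let $X$ be a gasket of $Q$. The set $X^\circ$ is dense and connected, by Lemmas 4.2 and 4.3(a). If $c=0$, then $d$ vanishes locally on $X^\circ$, and hence on $X$. Assume $c>0$.

*Geodesic case.* Suppose $d(x,y)=0$ with $x\ne y$. A limit of lattice geodesics is then a non-trivial continuum of $d$-diameter zero. By Lemma 4.1(a) it is not contained in $\partial X$, which contradicts goodness. So $d$ is a geodesic metric inducing the topology of $X$.

By Lemma 4.1(a), an arc between points of $X^\circ$ meets $\partial X$ finitely often. It therefore has the same length for $d$ and for $c\,d_Q^*$. Hence the two metrics agree.

*Resistance case.* The regular form $\mathcal E^*$ admits partitions of unity with small supports. By goodness, (E1) and (E2), the forms $\mathcal E$ and $\mathcal E^*/c$ agree on $C_c(X^\circ)$.

They also agree on any $g$ that is locally constant near $\partial X$ and has finite energy for one of them. To see this, choose $\chi,\chi'\in C_c(X^\circ)$ of finite energy. Take $\chi=1$ near the set where $g$ is not locally constant, and $\chi'=1$ near the support of $\chi$.

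Then $(1-\chi)g$ is a linear combination of finitely many disjointly supported pieces of $1-\chi$. By (E2), for both forms, these pieces have finite energy and are orthogonal to $g$. So for both forms the energy of $g$ is the inner product of $\chi'g$ and $\chi g$, and these lie in $C_c(X^\circ)$.

Let $x\neq y$ be points of $X^\circ$, and let $f$ minimize $\mathcal E^*$ subject to $f(x)=0$ and $f(y)=1$. By the maximum principle for local forms, $\{f<t\}$ and $\{f>t\}$ are connected for $0<t<1$. So a point of $\partial X$ near which $f$ is not constant has two arms, leading towards $x$ and $y$. By Lemma 4.1(a), there are finitely many such points.

Choose a $(1+\varepsilon)$-Lipschitz function $\varphi$ that fixes $0$ and $1$ and is constant near the values of $f$ at these points. Then $\varphi\circ f$ is locally constant near $\partial X$, so
$$\frac1{d(x,y)}\le\mathcal E(\varphi\circ f)=\frac{\mathcal E^*(\varphi\circ f)}c\le\frac{(1+\varepsilon)^2}{c\,d_Q^*(x,y)}.$$
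Thus $d\ge c\,d_Q^*$ on $X$. In particular $d$ is a true metric, and $\mathcal E$ is a local resistance form. Exchanging the roles of the two forms gives $d\le c\,d^*_Q$. ∎

## 7. Measure convergence

Let $X$ be a gasket of $Q_0$. By symmetry we may assume that it is open. Let $\mu$ be its measure, and let $\mu_n$ be the measure of its cluster $X_n$. We first view both as measures in the plane.

Fix $\delta\ll\varepsilon\ll\varepsilon_0<\operatorname{diam}X$. Let $b$ be a dyadic square of side $\delta$ at distance more than $\varepsilon$ from $\partial Q_0$, and let $b'$ be the concentric square of side $\varepsilon$. Call $b$ *clean* if, for large $n$, no interface crosses $b'\setminus2b$.

Suppose $b$ is clean and meets $\pi(X)$. Then the sites of $2b$ joined to $\partial b'$ by an open path are exactly those of $X_n$. So $\mu_n|_b\to\mu^{b,b'}$, and the two counts of squares in Theorem 2.2 coincide in $b$. Comparing their limits shows that $c_k2^{91k/48}$ converges, and that $\mu^{b,b'}=c'\mu|_b$ for a deterministic $c'\ge0$.

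By Theorem 2.2(b), the $\mu$-mass outside the clean squares tends to $0$ as $\delta\downarrow0$ and then $\varepsilon\downarrow0$. A site of $X_n$ outside the clean squares has an open arm of length $\varepsilon_0/2$. In addition, either it is within $2\varepsilon$ of $\partial Q_0$, or a closed arm crosses its annulus $b'\setminus 2b$. By Harris's inequality and §2.2, the expected mass of such sites is at most
$$C_{\varepsilon_0}\big(\varepsilon+(\delta/\varepsilon)^\alpha\big).$$
Hence $\mu_n\to c'\mu$ in probability, in the plane. We have $c'>0$, since otherwise every $\mu^{b,b'}$ would vanish.

*Proof of Theorem 1.1.* Embed $X_n$ and $X$ in a common space as in Proposition 3.1. Any subsequential limit of $\mu_n$ is a measure on $X$ that projects to $c'\mu$. This projection is carried by regular points, which have unique preimages. So the limit is $c'\mu$, and the first convergence follows.

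The embedding gives correspondences between $X_n$ and $X$ along which the projections and the measures converge. By Proposition 5.6, the distortion of these correspondences for $D_n^\bullet/\mathfrak q_n^\bullet$ and $d^*_{Q_0}/\mathbf EZ$ tends to zero. This gives the second convergence. ∎
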